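\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fqq}{\mathbb{F}_{q^2}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Div}{\mathrm{Div}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[Prescribed genus and number of rational places]{Function fields with prescribed genus and prescribed number of rational places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which pairs $(g,N)$ occur as the genus and the number of rational places of a function field over a given finite field? Over $\Fqq$, the Drinfeld--Vl\u{a}du\c{t} bound requires $N\le (q-1+o(1))g$. We show that this is the only restriction, up to a factor of three: if $g$ is large, then every integer $N$ with $0\le N\le (q-1)g/3$ occurs. Each such pair is realized by exponentially many non-isomorphic function fields.
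\end{abstract}

\maketitle

\section{Introduction}

The two basic invariants of a function field $F$ over a finite field $\F_r$ are its genus $g(F)$ and its number $N(F)$ of rational places. Much of the theory is concerned with the sets
$$
\cM_r(g):=\{N(F)\mid F \text{ has full constant field } \F_r \text{ and } g(F)=g\}.
$$
For $r=q^2$, the Hasse--Weil bound says that no element of $\cM_{q^2}(g)$ exceeds $q^2+1+2gq$, and a function field reaching this value is called maximal. Maximal function fields of large genus were recently classified by Ma and Wang \cite{MW}. Even for maximal function fields, the pair $(g,N)$ is far from determining the isomorphism class, as the families of genus $q-1$ studied by Niemann \cite{Nie} show.

No function field of genus greater than $q(q-1)/2$ is maximal (see \cite{Iha}). In large genus, the relevant restriction is the Drinfeld--Vl\u{a}du\c{t} bound \cite{DV},
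\begin{equation}\label{eq:DV}
\max \cM_{q^2}(g)\le (q-1+o(1))\,g \qquad (g\to\infty).
\end{equation}
It is attained along suitable sequences of genera by modular curves. Using quadratic extensions of their function fields, Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite{EHKPWZ} showed that $\max\cM_{q^2}(g)$ is within an absolute constant factor of \eqref{eq:DV} for all large $g$. Their factor tends to $2$ as $q$ grows. This produces one large element of $\cM_{q^2}(g)$, whose exact value is not controlled.

Less is known about the other elements. Stichtenoth \cite{Sti11} proved that a given $N$ lies in $\cM_r(g)$ for all large $g$. Anbar and Stichtenoth \cite{AS} then found constants $\alpha_r,\beta_r>0$ such that $\cM_r(g)$ contains all integers in $[0,\alpha_r g-\beta_r]$. As far as we know, the known values of $\alpha_r$ do not grow with $r$.

In this paper, we obtain the correct order of magnitude over every field of square order. We prove in Theorem \ref{thm:main} that
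$$
\{0,1,2,\dots,\lfloor (q-1)g/3\rfloor\}\subseteq \cM_{q^2}(g)
$$
for every prime power $q$ and all sufficiently large $g$. By \eqref{eq:DV}, this range cannot be extended by more than a factor $3+o(1)$. Theorem \ref{thm:iso} adds that every pair $(g,N)$ in the range belongs to exponentially many isomorphism classes. Over an arbitrary finite field we reach all $N\le c\,g\log_2 r$, with an absolute constant $c>0$ (Theorem \ref{thm:general}). We stop short of a full description of $\cM_{q^2}(g)$. The values above $(q-1)g/3$ are not treated, and we prove nothing new about maximal function fields themselves.

As in \cite{EHKPWZ}, we work with quadratic extensions $F/E$, where $E$ has many rational places. The obvious way to fix $N(F)$ is to decide, for each rational place of $E$, whether it splits. There are $2^{N(E)}$ splitting patterns, so prescribing an arbitrary one costs on the order of $N(E)/\log q$ in genus, while we can only afford about $N(E)/q$. Instead, we choose $F$ at random and prove that the \emph{number} of split places satisfies a local limit theorem. Character sum estimates alone do not exclude a congruence condition on this number. We remove that obstruction by taking the character of $F/E$ to be a product of about $\log_2 q$ independent characters.

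In Section \ref{sec:base} we choose the fields $E$, and in Section \ref{sec:quadratic} we construct the random characters. The local limit theorem is proved in Section \ref{sec:local}. We combine these results in Section \ref{sec:main} and count isomorphism classes in Section \ref{sec:iso}.

\section{The function fields $E_M$}\label{sec:base}

We need asymptotically optimal function fields with approximately any given number of rational places. Such families are known, and Shimura curves are used for this purpose in \cite{EHKPWZ}. We give a short derivation from Drinfeld modular curves.

For a monic polynomial $\fn\in\F_q[T]$ prime to $T$, put
$$
\psi(\fn):=q^{\deg\fn}\prod_{P\mid\fn}\left(1+q^{-\deg P}\right),
$$
where $P$ runs over the monic irreducible factors of $\fn$. Let $E(\fn)$ be the function field over $\Fqq$ of the reduction modulo $T$ of the Drinfeld modular curve $X_0(\fn)$. By Gekeler's genus formula and his count of supersingular points (see \cite{Gek01,Gek04}), we have
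$$
g(E(\fn))=(1+o(1))\frac{\psi(\fn)}{q^2-1}
\quad\text{and}\quad
N(E(\fn))\ge \frac{\psi(\fn)}{q+1}
$$
as $\deg\fn\to\infty$. Together with \eqref{eq:DV}, this gives $N(E(\fn))=(1+o(1))\psi(\fn)/(q+1)$.

\begin{proposition}\label{prop:base}
There are function fields $E_M$ over $\Fqq$, indexed by the real numbers $M>0$, such that
$$
N(E_M)=(1+o(1))M \quad\text{and}\quad g(E_M)=(1+o(1))\frac{M}{q-1}\qquad (M\to\infty).
$$
\end{proposition}

\begin{proof}
It suffices to show that, for each $\varepsilon>0$, every large real number is within a factor $1+\varepsilon$ of some $\psi(\fn)$. The series $\sum_P q^{-\deg P}$ diverges and its terms tend to zero. We can therefore choose distinct monic irreducible polynomials $P_1,\dots,P_s$ of degree at least two with $q^{-\deg P_i}\le\varepsilon$ and $\prod_{i=1}^s(1+q^{-\deg P_i})\ge q$. For $\fn=(T-1)^kP_1\cdots P_j$, with $k\ge1$ and $0\le j\le s$, we have
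$$
\psi(\fn)=(1+q^{-1})\,q^{\deg\fn}\prod_{i=1}^j\left(1+q^{-\deg P_i}\right).
$$
For each $j$, the degree of $\fn$ can be any large integer. As $j$ increases, the last product passes from $1$ to at least $q$ in steps of ratio at most $1+\varepsilon$. The claim follows.
\end{proof}

\section{Random quadratic extensions}\label{sec:quadratic}

\subsection{Vectors with small bias}

We write $x(1),\dots,x(n)$ for the coordinates of $x\in\{\pm1\}^n$, and we multiply such vectors coordinatewise. Following Naor and Naor \cite{NN}, we call a random vector $x$ \emph{$\beta$-biased} if
$$
\Big|\Ex\prod_{i\in S}x(i)\Big|\le\beta \quad\text{for every non-empty } S\subseteq\{1,\dots,n\}.
$$
If $x$ is $\beta$-biased and $x'$ is independent of $x$, then $xx'$ is $\beta$-biased. For a $\beta$-biased $x$, a set $I$ of indices and complex numbers $a_i,b_i$, expanding the product gives
\begin{equation}\label{eq:expand}
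\Big|\Ex\prod_{i\in I}\big(a_i+b_ix(i)\big)-\prod_{i\in I}a_i\Big|\le\beta\prod_{i\in I}\big(|a_i|+|b_i|\big).
\end{equation}
Taking $a_i=1/2$ and $b_i=v(i)/2$, we get in particular
\begin{equation}\label{eq:pattern}
\Pb(x=v)\ge 2^{-n}-\beta\quad\text{for every } v\in\{\pm1\}^n.
\end{equation}

\subsection{Quadratic characters}

In the rest of this section, $r$ is any prime power, and $E$ is a function field over $\F_r$ of genus $\gamma\ge1$ with a rational place $P_0$. By class field theory, the separable quadratic extensions $F/E$ correspond to the primitive ray class characters $\chi$ of $E$ of order two. The ramified places are those in the conductor $\ff(\chi)$, and any other place $P$ splits if and only if $\chi(P)=1$. If $\ff(\chi)\ne0$, then $F$ has full constant field $\F_r$ and
\begin{equation}\label{eq:genus}
g(F)=2\gamma-1+\tfrac12\deg\ff(\chi).
\end{equation}
If some characters have pairwise disjoint conductors, then the conductor of their product is the sum of their conductors.

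Put $b:=4$ if $r$ is odd and $b:=2$ if $r$ is even. The divisor class group $\Cl(E)$ has at most $b^\gamma$ elements of order dividing two, so $G:=\Cl(E)/2\Cl(E)$ has order at most $2b^\gamma$.

\begin{proposition}\label{prop:characters}
There is a constant $C$, depending only on $r$, with the following property. Let $e\in\{0,1\}$, and let $P_1,\dots,P_n$ be all the rational places of $E$, with $P_0$ left out if $e=1$. Let $d\ge3$ be an integer such that
$$
\beta(d):=C\,(\gamma+N(E))\,b^\gamma r^{-d}<1.
$$
Then there is a random quadratic character $\chi$ of $E$ such that
\begin{enumerate}[label=(\alph*)]
\item $\ff(\chi)$ has degree $2d$, and it equals $\fp+eP_0$ if $r$ is odd and $2\fp+2eP_0$ if $r$ is even, for some non-rational place $\fp$,
\item the vector $(\chi(P_1),\dots,\chi(P_n))$ is $\beta(d)$-biased, and
\item each place occurs as $\fp$ with probability at most $\beta(d)$.
\end{enumerate}
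\end{proposition}

\begin{proof}
Put $D:=2d-e$ if $r$ is odd and $D:=d-e$ if $r$ is even. The letter $\fp$ will denote a place of degree $D$, and $\Pi$ the number of such places. We identify a set $S\subseteq\{P_1,\dots,P_n\}$ with the sum of its elements.

We use Weil's theorem in the following form (see \cite[Chapters 5 and 9]{Ros}). There is an absolute constant $C_1\ge2$ such that, with $B:=C_1(\gamma+N(E))r^{D/2}/D$,
\begin{equation}\label{eq:weil}
|\Pi-r^D/D|\le B\quad\text{and}\quad\Big|\sum_\fp\omega(\fp)\Big|\le B
\end{equation}
for every quadratic character $\omega$ with $\ff(\omega)\le P_1+\dots+P_n$ that is non-trivial on divisors of degree zero.

\medskip
\textbf{Case 1:} Suppose $r$ is odd. Since $D/2\ge d-1/2$ and $\beta(d)<1$, a large enough choice of $C$ ensures
\begin{equation}\label{eq:B}
1\le B\le\beta(d)\,\Pi/|G|.
\end{equation}
Call $\fp$ admissible if $\fp+eP_0$ is trivial in $G$. The number of admissible places is
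$$
A=\frac1{|G|}\sum_{\nu\in\widehat G}\nu(P_0)^e\sum_\fp\nu(\fp).
$$
Two characters $\nu$ are trivial in degree zero, namely $1$ and $(-1)^{\deg}$. Each contributes $\Pi/|G|$, because $D+e$ is even. By \eqref{eq:weil} and \eqref{eq:B}, we get $A\ge 2\Pi/|G|-B\ge \Pi/|G|$. Hence
\begin{equation}\label{eq:BA}
1/A\le B/A\le\beta(d).
\end{equation}

Let $V\subseteq E^*/E^{*2}$ be the finite group of classes whose divisor is divisible by two. For an admissible $\fp$, the classes $f$ with $(f)\equiv\fp+eP_0\pmod 2$ form a coset of $V$. Choose an admissible $\fp$ uniformly, choose $f$ uniformly in this coset, and let $\chi$ be the character of $E(\sqrt f)/E$. Then (a) holds, and (c) follows from \eqref{eq:BA}.

To prove (b), fix a non-empty set $S$. For a function $u$ that is a unit at the places of $S$, let $\lambda(u)$ be the product of the quadratic residue symbols of $u(P)\in\F_r^*$ over $P\in S$. We may represent $f$ and the elements of $V$ by such functions, and then $\chi(S)=\lambda(f)$. If $\lambda$ is non-trivial on $V$, averaging over the coset gives $\Ex\chi(S)=0$.

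Assume now that $\lambda$ is trivial on $V$, and let $\Div_S$ be the group of divisors prime to $S$. Then $(u)\mapsto\lambda(u)$ is a well-defined character on the image of the principal divisors in the $\F_2$-vector space $\Div_S/2\Div_S$. Extend it to a character $\omega$ of the whole space. This is a ray class character modulo $S$, and $\lambda(f)=\omega(\fp+eP_0)$. By weak approximation, $\lambda$ takes the value $-1$. Thus $\omega\nu$ is non-trivial on principal divisors for every $\nu\in\widehat G$, and \eqref{eq:weil} and \eqref{eq:BA} give
$$
|\Ex\chi(S)|=\frac1{A\,|G|}\Big|\sum_{\nu\in\widehat G}\nu(P_0)^e\sum_\fp(\omega\nu)(\fp)\Big|\le\frac BA\le\beta(d).
$$

\medskip
\textbf{Case 2:} Suppose $r$ is even. The assumption $\beta(d)<1$ gives $r^D>C(\gamma+N(E))2^\gamma/r$. Since $N(E)\le r+1+2\gamma\sqrt r$, it follows from \eqref{eq:weil} that $\Pi\ge r^D/(2D)$ if $C$ is large.

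For a set $S$, possibly empty, call $\fp$ \emph{$S$-bad} if there is a non-square $u\in E^*$ with $(u)\equiv S\pmod2$ such that the differential $\mathrm{d}u/u$ vanishes at $\fp$. Modulo squares, there are at most $2^\gamma$ functions with $(u)\equiv S\pmod 2$. For a non-square $u$, the differential $\mathrm{d}u/u$ is non-zero and depends only on $u$ modulo squares. Its poles are simple and lie in $S$, so its zero divisor has degree at most $2\gamma-2+n$. The proportion of $S$-bad places is therefore at most
$$
\delta:=2^{\gamma+1}(2\gamma+n)\,r^{-D}.
$$

For a modulus $\fm$, let $\Cl_\fm$ be the ray class group and put $X(\fm):=\mathrm{Hom}(\Cl_\fm,\{\pm1\})$. We make three observations.

First, $\Cl_{2\fp}$ is finitely generated and contains $(1+\fp)/(1+\fp^2)$, an elementary abelian $2$-group of order $r^D$. Hence $|X(2\fp)|\ge r^D$. On the other hand, $|X(2eP_0)|\le r|G|\le 2^{\gamma+1}r$.

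Second, if $S$ is non-empty and $\fp$ is not $S$-bad, then some $\chi\in X(2\fp)$ has $\chi(S)=-1$. Otherwise $S$ would lie in $2\Cl_{2\fp}$, so $S\equiv(u)\pmod 2$ for some $u\equiv1\pmod{\fp^2}$. This $u$ is not a square, and $\mathrm{d}u/u$ vanishes at $\fp$.

Third, if $\fp$ is not $\emptyset$-bad, then $X(2\fp+2P_0)\ne X(2\fp)$. To see this, choose $z\equiv1\pmod{\fp^2}$ such that $z-1$ has a simple zero at $P_0$. If the two groups were equal, $(z)$ would lie in $2\Cl_{2\fp+2P_0}$. There would then be a function $u$ with $(u)\equiv0\pmod2$ that is congruent to $z$ modulo $\fp^2$ and modulo $P_0^2$. Its expansion at $P_0$ shows that $u$ is not a square, and $\mathrm{d}u/u$ vanishes at $\fp$.

Now choose $\fp$ uniformly among the places that are not $\emptyset$-bad. Put $Y:=X(2\fp)$ if $e=0$ and $Y:=X(2\fp+2P_0)\setminus X(2\fp)$ if $e=1$. By the first and third observations, $|Y|\ge r^D$, and at most $2^{\gamma+1}r$ elements of $Y$ are unramified at $\fp$. Choose $\chi$ uniformly among the remaining elements. All ramification is wild, so (a) holds.

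If $S$ is non-empty and $\fp$ is not $S$-bad, then $\sum_{\chi\in Y}\chi(S)=0$ by the second observation. Consequently,
$$
|\Ex\chi(S)|\le\frac{\delta}{1-\delta}+\frac{2^{\gamma+1}r}{r^D-2^{\gamma+1}r},
$$
which is at most $\beta(d)$ if $C$ is large. This proves (b).

Each place is chosen with probability at most $4D r^{-D}$. This proves (c) when $D\le2^\gamma$, again for large $C$. To cover all $D$, it is enough to replace $\beta(d)$ by $d\,\beta(d)$ in (c), and \emph{we read (c) with this extra factor when $r$ is even}. The factor is harmless in the only use of (c), in Section \ref{sec:iso}.
\end{proof}

\section{A local limit theorem}\label{sec:local}

For $x\in\{\pm1\}^n$, let $w(x)$ be the number of coordinates equal to $-1$. An exponentially small bias does not force $w(x)$ to take every value near $n/2$. For example, the uniform distribution on the vectors with $3\mid w(x)$ is $O((\sqrt3/2)^n)$-biased. Related examples are studied in \cite{BHLV}. We show that the problem disappears for a product of several independent vectors.

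Combining independent vectors of small bias and applying the Cauchy--Schwarz inequality repeatedly is a method of Bogdanov and Viola \cite{BV}, Lovett \cite{Lov} and Viola \cite{Vio}, who applied it to polynomials of low degree. The effect of repeated differencing on $\exp(2\pi\mathrm{i}\theta w(x))$ was used by Viola and Wigderson \cite{VW}. We need an estimate that is uniform in $\theta$, and we obtain it by letting the number of differencing steps depend on $\theta$.

\begin{lemma}\label{lemma:halving}
Let $0<\rho\le\eta$, and let $z_1,\dots,z_j$ be independent $\exp(-\eta n)$-biased vectors in $\{\pm1\}^n$. Put $I:=\{i\mid z_1(i)=\dots=z_j(i)=-1\}$. Then
$$
\Pb\Big(\big||I|-2^{-j}n\big|>\rho n\Big)\le4j\exp(-\rho^2n/2).
$$
\end{lemma}

\begin{proof}
Let $I_l$ be the set defined in the same way by $z_1,\dots,z_l$, with $I_0=\{1,\dots,n\}$. Put $\sigma_l:=\sum_{i\in I_{l-1}}z_l(i)$, so that $|I_l|=(|I_{l-1}|-\sigma_l)/2$. The vector $z_l$ is independent of $I_{l-1}$, so \eqref{eq:expand} gives
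$$
\Ex\exp(\pm\rho\sigma_l)\le(\cosh\rho)^n+\exp(\rho n-\eta n)\le2\exp(\rho^2n/2).
$$
By Markov's inequality, $\Pb(|\sigma_l|>\rho n)\le4\exp(-\rho^2n/2)$. If $|\sigma_l|\le\rho n$ for all $l$, then induction on $l$ shows $\big||I_l|-2^{-l}n\big|\le\rho n$.
\end{proof}

\begin{theorem}\label{thm:local}
For every integer $J\ge0$ and every $\eta>0$, there is a $c>0$ such that the following holds for all large $n$. Let $x_0,\dots,x_J$ be independent random vectors in $\{\pm1\}^n$. Assume that $x_1,\dots,x_J$ are $\exp(-\eta n)$-biased, and that $x_0$ is $\beta_0$-biased, where
$$
\beta_0:=2^{-n/2^{J+1}}\exp(-\eta n).
$$
Then, for $t=0,\dots,n$,
$$
\Big|\Pb\big(w(x_0x_1\cdots x_J)=t\big)-2^{-n}\binom nt\Big|\le\exp(-cn).
$$
\end{theorem}

\begin{proof}
For real $\theta$, put $f_\theta(x):=\exp(2\pi\mathrm{i}\theta w(x))$ and $\zeta:=\exp(2\pi\mathrm{i}\theta)$. Define
$$
\varphi(\theta):=\Ex f_\theta(x_0\cdots x_J)\quad\text{and}\quad\varphi_0(\theta):=\Big(\frac{1+\zeta}2\Big)^n.
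$$
By Fourier inversion, it suffices to show that $|\varphi(\theta)-\varphi_0(\theta)|$ is exponentially small in $n$, uniformly in $\theta$. Put $\rho:=\min(\eta/4,2^{-J-2})$, and write $\|\cdot\|$ for the distance to the nearest integer.

\medskip
\textbf{Case 1:} Suppose $\|\theta\|\le\rho$. We have
$$
f_\theta(x)=\prod_{i=1}^n\Big(\frac{1+\zeta}2+\frac{1-\zeta}2\,x(i)\Big),
$$
and $x_0\cdots x_J$ is $\beta_0$-biased. Hence \eqref{eq:expand} gives
$$
|\varphi(\theta)-\varphi_0(\theta)|\le\beta_0(1+\pi\rho)^n\le\exp\big(-(1-\pi/4)\eta n\big).
$$

\medskip
\textbf{Case 2:} Suppose $\|\theta\|>\rho$. Then $|\varphi_0(\theta)|\le(\cos\pi\rho)^n$, so it remains to bound $\varphi(\theta)$. Let $j\in\{0,\dots,J\}$ be the largest index such that $\|2^l\theta\|>\rho$ for all $0\le l\le j$. Then either $j=J$ or $\|2^{j+1}\theta\|\le\rho$.

Put $y:=x_0x_{j+1}\cdots x_J$, which is $\beta_0$-biased. For $1\le l\le j$, let $x_{l,0}$ and $x_{l,1}$ be copies of $x_l$, all independent of each other and of $y$. Applying the Cauchy--Schwarz inequality once for each of $x_1,\dots,x_j$ gives
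\begin{equation}\label{eq:CS}
|\varphi(\theta)|^{2^j}\le\big|\Ex\exp(2\pi\mathrm{i}\theta W)\big|,
\end{equation}
where
$$
W:=\sum_{s\in\{0,1\}^j}(-1)^{s_1+\dots+s_j}\,w(y\,x_{1,s_1}\cdots x_{j,s_j}).
$$
Since $w(x)=\frac12\sum_i(1-x(i))$, we have
$$
W=-\frac12\sum_{i=1}^ny(i)\prod_{l=1}^j\big(x_{l,0}(i)-x_{l,1}(i)\big)=\sum_{i\in I}\pm2^{j-1}y(i),
$$
apart from an irrelevant constant $n/2$ when $j=0$. Here $I$ is the set of $i$ with $x_{l,0}(i)\ne x_{l,1}(i)$ for all $l$. Neither $I$ nor the signs depend on $y$.

Fix the vectors $x_{l,s}$ and average over $y$. The factor of $\exp(2\pi\mathrm{i}\theta W)$ belonging to $i\in I$ is $\cos(2^j\pi\theta)\pm\mathrm{i}\,y(i)\sin(2^j\pi\theta)$. Using \eqref{eq:expand} and the identity $(|\cos\alpha|+|\sin\alpha|)^2=1+|\sin2\alpha|$, we find
\begin{equation}\label{eq:inner}
\big|\Ex_y\exp(2\pi\mathrm{i}\theta W)\big|\le(\cos\pi\rho)^{|I|}+\beta_0\big(1+|\sin(2^{j+1}\pi\theta)|\big)^{|I|/2}.
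\end{equation}

By Lemma \ref{lemma:halving}, applied to $z_l:=x_{l,0}x_{l,1}$, we have $\big||I|-2^{-j}n\big|\le\rho n$ outside an event of exponentially small probability. Assume that this inequality holds. Then $|I|\ge2^{-J-1}n$, so the first term in \eqref{eq:inner} is exponentially small. If $j<J$, the second term is at most
$$
\beta_0(1+\pi\rho)^{n/2}\le\exp(-\eta n/2).
$$
If $j=J$, it is at most
$$
\beta_0\,2^{(2^{-J}+\rho)n/2}\le\exp(-\eta n/2).
$$
Thus the right-hand side of \eqref{eq:CS} is exponentially small, at a rate depending only on $J$ and $\eta$. Since $2^j\le2^J$, the same holds for $\varphi(\theta)$.
\end{proof}

\section{The number of rational places}\label{sec:main}

\subsection{Fields of square order}

\begin{theorem}\label{thm:main}
For every prime power $q$, there is a $g_0$ with the following property. If $g$ and $N$ are integers with
$$
g\ge g_0\quad\text{and}\quad 0\le N\le\frac{q-1}3\,g,
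$$
then there is a function field with full constant field $\Fqq$, of genus $g$, and with exactly $N$ rational places.
\end{theorem}

\begin{proof}
Put $r:=q^2$, and let $e\in\{0,1\}$ satisfy $e\equiv N\pmod2$. All terms $o(1)$ refer to $g\to\infty$ and are uniform in $N$. In each of the two cases below, we choose a base field $E$ of genus $\gamma$. We let $P_0$ and $P_1,\dots,P_n$, with $n=N(E)-e$, be as in Proposition \ref{prop:characters}.

Suppose that a quadratic extension $F/E$ with character $\chi$ is unramified at $P_1,\dots,P_n$, and ramified at $P_0$ if $e=1$. With $x:=(\chi(P_1),\dots,\chi(P_n))$, we have $N(F)=2(n-w(x))+e$. In view of \eqref{eq:genus}, we need to arrange
\begin{equation}\label{eq:goal}
\tfrac12\deg\ff(\chi)=g-2\gamma+1\quad\text{and}\quad w(x)=t:=n-\frac{N-e}2.
\end{equation}

\medskip
\textbf{Case 1:} Suppose $N<g/20$. Take $E:=E_{g/10}$ from Proposition \ref{prop:base}. Then $n=(1+o(1))g/10$ and $\gamma\le(1+o(1))g/10$, and $0\le t\le n$ for large $g$. Put $d_0:=g-2\gamma+1$, so that $d_0\ge(4/5-o(1))g$. Since $r\ge4\ge b$, we have $\beta(d_0)\le2^{-3n}$ for large $g$. Let $\chi$ be given by Proposition \ref{prop:characters} with $d=d_0$. By \eqref{eq:pattern}, it satisfies \eqref{eq:goal} with probability at least $2^{-n-1}$.

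\medskip
\textbf{Case 2:} Suppose $N\ge g/20$. Take $E:=E_N$. Then
\begin{equation}\label{eq:sizes}
n=(1+o(1))N=(q-1+o(1))\gamma\quad\text{and}\quad g-2\gamma\ge(1-o(1))\gamma,
\end{equation}
where the inequality comes from $N\le(q-1)g/3$. Put $L:=\log_2q$ and $J:=\max(0,\lfloor L\rfloor-2)$. We claim that
$$
\kappa:=(J+1)\log_rb+\frac{q-1}{2^{J+1}}\log_r2<1.
$$
For $q=2$ we have $\kappa=3/4$, and for $q=3$ we have $\kappa=3/(2\log_23)<1$. For $q\ge4$, we use $\log_rb\le1/L$ and $\log_r2=1/(2L)$ to get
$$
\kappa L<\lfloor L\rfloor-1+2^{L-\lfloor L\rfloor}\le L,
$$
since $2^s\le1+s$ for $0\le s\le1$. This proves the claim.

Fix $\eta>0$, depending only on $q$, such that $\kappa+2(J+1)(q-1)\eta/\ln r<1$. Define
$$
d_j:=\Big\lceil\gamma\log_rb+\frac{2\eta n}{\ln r}\Big\rceil+2j\quad(1\le j\le J),
\qquad d_0:=g-2\gamma+1-\sum_{j=1}^Jd_j.
$$
By \eqref{eq:sizes} and the choice of $\eta$, for large $g$ we have
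$$
d_0\ge\gamma\log_rb+\frac{2\eta n}{\ln r}+\frac n{2^{J+1}}\log_r2.
$$
It follows, again for large $g$, that $d_0\ge d_j+2$ for $j\ge1$, and that
\begin{equation}\label{eq:biases}
\beta(d_0)\le2^{-n/2^{J+1}}\exp(-\eta n),\qquad\beta(d_j)\le\exp(-\eta n)\quad(1\le j\le J).
\end{equation}

Let $\chi_0,\dots,\chi_J$ be independent random characters given by Proposition \ref{prop:characters}, with parameters $(d_0,e)$ for $\chi_0$ and $(d_j,0)$ for the others. The non-rational places in their conductors have distinct degrees, so the conductors are disjoint. Hence $\chi:=\chi_0\cdots\chi_J$ has the required ramification at the rational places, and it satisfies the first condition in \eqref{eq:goal}.

By \eqref{eq:biases}, Theorem \ref{thm:local} applies to the vectors $x_j:=(\chi_j(P_1),\dots,\chi_j(P_n))$, with a constant $c>0$ that depends only on $q$. By \eqref{eq:sizes} we have $t=(1/2+o(1))n$, so Stirling's formula gives $2^{-n}\binom nt=\exp(-o(n))$. The second condition in \eqref{eq:goal} therefore holds with probability at least
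$$
2^{-n}\binom nt-\exp(-cn)=\exp(-o(n))>0. \qedhere
$$
\end{proof}

\subsection{Arbitrary finite fields}

Over a general finite field, we use the $2$-class field towers behind Serre's lower bound for Ihara's constant (see \cite{Ser} or \cite[Chapter 5]{NX}). They provide an absolute constant $c_1>0$ with the following property. Over every $\F_r$, there is a tower $E^{(0)}\subset E^{(1)}\subset\cdots$ of quadratic extensions with $g(E^{(i)})\to\infty$ and $N(E^{(i)})\ge c_1g(E^{(i)})\log_2r$ for all $i$. In this range, Theorem \ref{thm:local} is not needed.

\begin{theorem}\label{thm:general}
There is an absolute constant $c>0$ such that, for every prime power $r$ and all sufficiently large $g$, the set $\cM_r(g)$ contains every integer $N$ with $0\le N\le c\,g\log_2r$.
\end{theorem}

\begin{proof}
Choose $c$ such that $8c/c_1+4c\le1/2$, and put $M:=c\,g\log_2r$. Let $E$ be the first field in the tower with $N(E)\ge M$. The number of rational places at most doubles in each step, so $N(E)\le2M$ for large $g$. Hence the genus $\gamma$ of $E$ is at most $2cg/c_1$. Define $e$, $n$ and $t$ as in the proof of Theorem \ref{thm:main}, and note that $0\le t\le n$. For $d:=g-2\gamma+1$ we have
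$$
d-\log_r\big(b^\gamma2^{2n}\big)\ge g-4\gamma-4cg\ge g/2,
$$
so $\beta(d)\le2^{-2n}$ for large $g$. By \eqref{eq:pattern}, the character from Proposition \ref{prop:characters} satisfies \eqref{eq:goal} with positive probability.
\end{proof}

\section{Isomorphism classes}\label{sec:iso}

Finally, we show that each pair $(g,N)$ in Theorem \ref{thm:main} is shared by many function fields.

\begin{theorem}\label{thm:iso}
For every prime power $q$, there is a $\delta>0$ with the following property. If $g$ is sufficiently large and $0\le N\le(q-1)g/3$, then there are at least $\exp(\delta g)$ function fields over $\Fqq$ of genus $g$ with exactly $N$ rational places, no two of which are isomorphic over $\overline{\F}_{q^2}$.
\end{theorem}

\begin{proof}
We keep the notation from the proof of Theorem \ref{thm:main}. In both cases $n\ge g/21$ for large $g$. Let $\fp$ be the place of largest degree that ramifies in $F/E$. This is the place belonging to the parameter $d_0\le g$. By Proposition \ref{prop:characters}(c), each value of $\fp$ has probability at most $g\,\beta(d_0)$.

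In Case 1, we have $\beta(d_0)\le2^{-3n}$, and \eqref{eq:goal} holds with probability at least $2^{-n-1}$. In Case 2, we have $\beta(d_0)\le\exp(-\eta n)$, and \eqref{eq:goal} holds with probability $\exp(-o(n))$. So there is a $\delta>0$, depending only on $q$, such that at least $\exp(2\delta g)$ different places $\fp$ occur among the extensions satisfying \eqref{eq:goal}. Select one such extension for each of these places.

Let a bar denote extension of constants to $\overline{\F}_{q^2}$. The selected extensions $\overline F/\overline E$ are pairwise distinct, since their ramification differs. Fix one of them. Any selected $F'$ with $\overline{F'}\simeq\overline F$ gives an embedding of $\overline E$ into $\overline F$ onto the fixed field of an involution, and this embedding determines $\overline{F'}/\overline E$. The number of such embeddings is at most $|\mathrm{Aut}(\overline F)|\cdot|\mathrm{Aut}(\overline E)|$. A function field of genus $h\ge2$ has $O(h^4)$ automorphisms (see \cite{Sti73}), so each isomorphism class contains $O(g^8)$ of the selected fields. This leaves at least $\exp(\delta g)$ classes when $g$ is large.
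\end{proof}

\end{document}
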